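\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}
\newcommand{\ind}[1]{[\![\,#1\,]\!]}
\newcommand{\In}{\mathsf{in}}
\newcommand{\Out}{\mathsf{out}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\Down}{\mathsf{Down}}
\newcommand{\Up}{\mathsf{Up}}

\title{Regular Expression Matching with a Stack of Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bille and Farach-Colton that a regular
expression of length $m$ can be matched against a string of length $n$ in
$O(mn/k+n+m\log m)$ time and $O(2^k+m)$ space, for every $k$ up to the word size.
The proof constructs no automaton and decomposes no tree. Each character is
processed by scanning the postfix form of the expression twice with a stack of
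bits, and $\Theta(k)$ consecutive steps of a scan take one table lookup. The same
argument gives their bound for approximate matching.
\end{abstract}

{\bf Keywords:} Regular Expression Matching; Approximate Regular Expression
Matching; Postfix Notation; Four Russians Technique.

\section{Introduction}

We revisit two results of Bille and Farach-Colton~\cite{BFC} that rest on
tabulation, also known as the \emph{Four Russians technique}~\cite{ADKF}. We prove
the same bounds by a simpler argument. As they do, we use a word RAM with word size
$w=\Theta(\log(n+m))$, where $m$ is the length of the expression and $n$ is the
length of the string. Integer arithmetic, shifts, and bitwise operations take
constant time. Space is counted in words and excludes the read-only input. We
assume nothing about the alphabet except that a character fits in a word. All
algorithms are deterministic and all bounds are worst case.

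\paragraph{Regular Expression Matching}
The \textsc{Regular Expression Matching} problem asks whether a string $Q$ belongs
to the language of a regular expression $R$. Thompson~\cite{Thompson} solved it in
$O(mn)$ time and $O(m)$ space by simulating a nondeterministic automaton.
Myers~\cite{Myers} reduced the leading term to $mn/k$ by splitting the automaton
into small nested pieces and tabulating each of them, in $O(2^km)$ space. The main
theorem of~\cite{BFC} gives $O(mn/k+n+m\log m)$ time and $O(2^k+m)$ space for all
$k\le w$, by letting pieces of the same shape share a table. Bille~\cite{Bille}
streamlined the splitting into a black-box reduction. Bille and Thorup~\cite{BT}
and, recently, Bille and G{\o}rtz~\cite{BG} obtained faster algorithms by
processing several characters of $Q$ in each piece at once.

All of these speedups partition the parse tree into connected clusters, turn the
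clusters into automata with placeholder edges, and coordinate the states that
neighboring automata share. The proof in~\cite{BFC} also uses Myers' lemma on back
edges to compute $\epsilon$-closures across clusters, a count of the possible
shapes, and the deterministic dictionaries of Hagerup et al.~\cite{HMP}.

In Section~\ref{sec:exact} we prove the theorem without any of these ingredients.
We write $R$ in postfix form and cut it into blocks of equal length, with no regard
to its structure. This works because one step of the matching can be carried out on
a stack of bits, and a short block can reach only the top of the stack.

The tools we combine are known. The equations of Lemma~\ref{lem:rec} simulate the
position automaton~\cite{MY,Glushkov} by moving marks through the expression,
essentially as in Fischer, Huch, and Wilke~\cite{FHW}, who spend $O(m)$ time per
character; see also~\cite{CP,AST,NT}. Tabulating several steps of a machine with
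local memory access goes back to Hartmanis and Stearns~\cite{HS} and, on a RAM, to
Hopcroft, Paul, and Valiant~\cite{HPV}. The character masks come from the Shift-Or
algorithm~\cite{BYG}, and~\cite{BFC} uses them, as we do, to make the tables
independent of the alphabet. Our contribution is to evaluate the marking equations
by two stack scans, so that this generic tabulation replaces the decomposition. We
are not aware of an earlier proof along these lines.

\paragraph{Approximate Regular Expression Matching}
In this variant we ask whether at most $d$ insertions, deletions, and substitutions
can turn $Q$ into a string matching $R$. Myers and Miller~\cite{MM} solved it in
$O(mn)$ time, and Wu, Manber, and Myers~\cite{WMM} tabulated their recurrence for
constant alphabets. The second theorem of~\cite{BFC} gives
$O(mn\log(d+2)/k+n+m\log m)$ time and $O(2^k+m)$ space for any alphabet.

In Section~\ref{sec:approx} we obtain this bound too, by running the same scans
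with costs in place of bits. The proof of the main theorem does not depend on that
section.

\section{Regular Expression Matching}\label{sec:exact}

Fix an expression $R$ of length $m$, a string $Q$ of length $n$, and an integer
$1\le k\le w$. We show how to decide whether $Q$ matches $R$ in
$O(mn/k+n+m\log m)$ time and $O(2^k+m)$ space.

\subsection{Regular Expressions and Contexts}\label{sec:contexts}

Regular expressions are built from the characters of an alphabet $\Sigma$ by union,
catenation, and star. We build the parse tree of $R$ in linear time and, changing
$m$ by at most a constant factor, let $m$ be its number of nodes. Its root is $r$.
We write $v=x|y$, $v=x\cdot y$, or $v=x^*$ for an internal node $v$ with first
child $x$ and second child $y$, if any. Let $L_v$ be the language of the
subexpression at $v$, so that $L_r=L(R)$. For a language $K$, put
$K'=K\setminus\{\epsilon\}$.

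We write $\ind{\cdot}$ for the truth value of a statement, and put
$e_v=\ind{\epsilon\in L_v}$. This bit is $0$ at a leaf, $e_x\vee e_y$ at a union,
$e_x\wedge e_y$ at a catenation, and $1$ at a star, so all $e_v$ are found in
$O(m)$ time. If $n=0$ the answer is $e_r$, so assume $n\ge1$.

The \emph{context} $P_v$ describes what may be read before entering $v$. It is
defined top-down by $P_r=\{\epsilon\}$ and
\begin{equation}\label{eq:context}
\begin{aligned}
v&=x|y:      &\qquad& P_x=P_y=P_v,\\
v&=x\cdot y: &      & P_x=P_v,\quad P_y=P_vL_x,\\
v&=x^*:      &      & P_x=P_vL_x^*.
\end{aligned}
\end{equation}
Contexts are used only in the analysis.

\subsection{Outline of Algorithm}

For each prefix of $Q$ we compute two bits per node. Section~\ref{sec:rec} derives
equations for these bits, and Section~\ref{sec:scan} evaluates them with a stack.
Section~\ref{sec:table} tabulates the evaluation, and Section~\ref{sec:chars}
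handles the alphabet.

\subsection{The Recurrence}\label{sec:rec}

Let $Q_i$ be the prefix of $Q$ of length $i$, and define
\[
\In_v(i)=\ind{Q_i\in P_v},\qquad \Out_v(i)=\ind{Q_i\in P_vL_v'}.
\]
Thus $\In_v(i)$ says that we can enter $v$ after reading $Q_i$, and $\Out_v(i)$
says that we can leave $v$ having read at least one character inside it. By
definition, $\Out_v(0)=0$ for all $v$, $\In_r(i)=\ind{i=0}$, and the answer to the
problem is $\Out_r(n)$. At a leaf $v$ labeled $c$ we have $L_v'=\{c\}$, and so
\begin{equation}\label{eq:leaf}
\Out_v(i)=\In_v(i-1)\wedge\ind{Q[i]=c}\qquad(1\le i\le n).
\end{equation}

\begin{lemma}\label{lem:rec}
At an internal node $v$ the following hold, with all bits taken at the same
index~$i$:
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
v=x|y:      & \Out_v=\Out_x\vee\Out_y,
            & \In_x=\In_y=\In_v,\\[2pt]
v=x\cdot y: & \Out_v=\Out_y\vee(\Out_x\wedge e_y),
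            & \In_x=\In_v,\quad \In_y=\Out_x\vee(\In_v\wedge e_x),\\[2pt]
v=x^*:      & \Out_v=\Out_x,
            & \In_x=\In_v\vee\Out_x.
\end{array}
\]
\end{lemma}

\begin{proof}
Put $E_v=L_v\cap\{\epsilon\}$. Splitting a nonempty string at its last nonempty
factor gives
\begin{equation}\label{eq:split}
(L_xL_y)'=L_xL_y'\cup L_x'E_y,\qquad (L_x^*)'=L_x^*L_x'.
\end{equation}
Also $(L_x\cup L_y)'=L_x'\cup L_y'$, $L_x=L_x'\cup E_x$, and
$L_x^*=\{\epsilon\}\cup(L_x^*)'$. Multiply these identities on the left by $P_v$
and substitute~\eqref{eq:context}:
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
v=x|y:      & P_vL_v'=P_xL_x'\cup P_yL_y',
            & P_x=P_y=P_v,\\[2pt]
v=x\cdot y: & P_vL_v'=P_yL_y'\cup P_xL_x'E_y,
            & P_x=P_v,\quad P_y=P_xL_x'\cup P_vE_x,\\[2pt]
v=x^*:      & P_vL_v'=P_xL_x',
            & P_x=P_v\cup P_xL_x'.
\end{array}
\]
Now test both sides of each equality for membership of $Q_i$.
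\end{proof}

\subsection{Simulating the Recurrence}\label{sec:scan}

List the nodes in postorder, that is, write $R$ in postfix form. We keep one bit
$B[v]$ per node, initially $0$, and a stack of bits. For a character $\alpha$, let
$\Eq_\alpha[v]=1$ if $v$ is a leaf labeled $\alpha$, and $\Eq_\alpha[v]=0$
otherwise. The scan $\Down(\alpha)$ goes through the list from right to left, and
the scan $\Up$ from left to right. At node $v$ they take the following step.
\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|}
\hline
$v$ & $\Down(\alpha)$ & $\Up$\\ \hline
leaf & pop $s$; $B[v]:=s\wedge\Eq_\alpha[v]$
     & push $B[v]$\\
$x|y$ & pop $s$; push $s$; push $s$
     & pop $q$; pop $p$; push $p\vee q$\\
$x\cdot y$ & pop $s$; push $s$; push $B[v]\vee(s\wedge e_x)$
     & pop $q$; pop $p$; $B[v]:=p$; push $q\vee(p\wedge e_y)$\\
$x^*$ & pop $s$; push $s\vee B[v]$
     & pop $p$; $B[v]:=p$; push $p$\\ \hline
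\end{tabular}
\end{center}
The algorithm consists of rounds $i=1,\dots,n$. Round $i$ is:
\begin{center}
push $\In_r(i-1)$;\quad run $\Down(Q[i])$;\quad run $\Up$;\quad pop the result.
\end{center}

\begin{lemma}\label{lem:scan}
The result of round $i$ is $\Out_r(i)$.
\end{lemma}

\begin{proof}
We maintain the invariant that after round $i$ every catenation or star node $v$,
with first child $x$, has $B[v]=\Out_x(i)$. This holds for $i=0$. Consider round
$i\ge1$. In the list, the subtree of an internal node $v$ is an interval consisting
of the subtree of $x$, the subtree of $y$ if present, and then $v$. We prove two
claims by induction on the subtree.

\emph{If $\In_v(i-1)$ is on top of the stack when $\Down$ reaches $v$, then the net
effect of scanning the subtree of $v$ is to pop this bit and to set
$B[u]=\Out_u(i)$ at each of its leaves $u$.} For a leaf this is~\eqref{eq:leaf}.
At an internal node, by the invariant and Lemma~\ref{lem:rec}, the step replaces
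$\In_v(i-1)$ by $\In_x(i-1)$, with $\In_y(i-1)$ above it if $y$ is present. Apply
the claim to $y$ and then to $x$.

\emph{In the following $\Up$, the net effect on the stack of scanning the subtree
of $v$ is to push $\Out_v(i)$.} For a leaf this follows from the first claim,
applied to $r$. At an internal node the popped bits are $p=\Out_x(i)$ and, if $y$
is present, $q=\Out_y(i)$. So the step pushes $\Out_v(i)$ by Lemma~\ref{lem:rec},
and $B[v]:=p$ restores the invariant.
\end{proof}

\subsection{Tabulating the Scans}\label{sec:table}

The instructions of a step depend only on the \emph{type} of the node: leaf, union,
star, or catenation with one of four values of $(e_x,e_y)$. We add an eighth type,
whose step does nothing, so that a type takes $3$ bits. Let $t=\ceil{k/8}$. Cut the
list into $\ceil{m/t}$ \emph{blocks} of $t$ consecutive nodes, padding the last one
with the eighth type. The types, $B$, and $\Eq_\alpha$ are stored packed, in $O(1)$
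words per block.

\begin{lemma}\label{lem:table}
Using tables built in $O(2^k)$ time and space, a round on character $\alpha$ takes
$O(m/t+1)$ time, given $\Eq_\alpha$.
\end{lemma}

\begin{proof}
Store the stack as a packed bit string, with $2t$ dummy bits at the bottom. A step
pops at most two bits and pushes at most two. Hence the $t$ steps of a block see
only the top $2t$ bits of the stack, and replace them by at most $4t$ bits. This
replacement and the block's new part of $B$ are determined by a key of $7t$ bits:
the types in the block, its parts of $B$ and $\Eq_\alpha$, and the top $2t$ bits of
the stack.

For each of the two scans and each of the $2^{7t}$ keys, run the $t$ steps and
record the new part of $B$, the replacement, and its length. Every key can be run,
since at most $2t$ bits are popped. This takes $O(t2^{7t})=O(2^k)$ time and space.
To process a block, assemble its key, look it up, and write the results back. Each
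field involved consists of $O(t)=O(w)$ consecutive bits, so this takes constant
time.
\end{proof}

\subsection{Representing Characters}\label{sec:chars}

It remains to supply $\Eq_\alpha$. For this we must look up $\alpha$ among the
characters of $R$. The dictionary of~\cite{HMP} would do, but we can afford
$O(m/k+1)$ time per lookup, and then binary search and a small modulus, as
in~\cite{FKS}, are enough.

\begin{lemma}\label{lem:chars}
For any block length $t\le k$, after $O(n+m\log m)$ preprocessing time and in
$O(2^k+m)$ space, we can produce $\Eq_\alpha$ for any $\alpha\in\Sigma$ in
$O(m/t+1)$ time.
\end{lemma}

\begin{proof}
Sort the distinct characters of $R$. For each such character $c$, keep a list of
the nonzero blocks of $\Eq_c$ with their block numbers. The lists have at most $m$
entries in total, and one pass over the leaves builds them in $O(m\log m)$ time. To
produce $\Eq_\alpha$, start with all blocks zero and copy in the list of $\alpha$,
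if there is one. If $m\ge k^2$, binary search finds this list in time
$O(\log m)=O(\sqrt m)=O(m/k)$.

Suppose $m<k^2$, and put $N=m^2w$. The product $D$ of the positive pairwise
differences of the characters of $R$ is less than $2^N$. On the other hand
$\Lambda=\operatorname{lcm}(1,\dots,2N+1)\ge4^N$, by the classical observation
(see~\cite{Nair}) that $\Lambda\int_0^1z^N(1-z)^N\,dz$ is a positive integer while
the integrand is at most $4^{-N}$. So some $M\le2N+1$ does not divide $D$, and the
characters of $R$ are distinct modulo $M$. Find the least modulus $M$ that
separates them by trial, and store the rank of each character $c$ at index
$c\bmod M$ of a packed array. This takes $w^{O(1)}=O(n+m)$ time. The array has
$O(N\log(m+1))$ bits, which is $k^{O(1)}=O(2^k)$ words. One access at index
$\alpha\bmod M$ and one character comparison now find the list of $\alpha$ or show
that there is none.
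\end{proof}

By Lemmas~\ref{lem:scan}, \ref{lem:table}, and~\ref{lem:chars}, the $n$ rounds
decide whether $Q\in L(R)$ in $O(mn/k+n+m\log m+2^k)$ time and $O(2^k+m)$ space. To
remove the last term of the time bound, run the algorithm with
$\min(k,\ceil{\log_2(n+m)})$ in place of $k$. Since $k\le w=O(\log(n+m))$, this
decreases $k$ by at most a constant factor, and the tables then take $O(n+m)$ time.
This proves Theorem~1 of~\cite{BFC}:

\begin{theorem}\label{thm:exact}
Let $R$ be a regular expression of length $m$ and $Q$ a string of length $n$. For
every $1\le k\le w$, we can decide whether $Q\in L(R)$ in $O(mn/k+n+m\log m)$ time
and $O(2^k+m)$ space.
\end{theorem}

The upper bound on $w$ served only to absorb preprocessing time. For longer words,
find the lists in Lemma~\ref{lem:chars} with the dictionary of~\cite{HMP}, which
stores $m$ one-word keys in $O(m)$ space, answers queries in constant time, and is
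built deterministically in $O(m\log m)$ time. The bounds then hold for every
$w\ge\log_2(n+m)$, apart from $O(2^k)$ time to build tables that depend only on
$k$. The construction in~\cite{BFC} spends the same time on its tables.

\section{Approximate Regular Expression Matching}\label{sec:approx}

We now decide, for a given $d\ge0$, whether the edit distance from $Q$ to $L(R)$ is
at most $d$. This distance never exceeds $n+m$, so assume $d\le n+m$. Marks can
carry weights from a semiring~\cite{FHW}. We use $(\min,+)$, with leaf weights that
account for the edits.

\subsection{The Weighted Recurrence}

Replace languages by \emph{cost functions}
$f:\Sigma^*\to\{0,1,2,\dots\}\cup\{\infty\}$, with the operations
\[
(f\cup g)(u)=\min(f(u),g(u)),\qquad
(fg)(u)=\min_{u=u_1u_2}\bigl(f(u_1)+g(u_2)\bigr),\qquad
f^*=\bigcup_{j\ge0}f^j.
\]
The unit $f^0$, which plays the role of $\{\epsilon\}$, is $0$ at $\epsilon$ and
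$\infty$ elsewhere. The product is associative and distributes over arbitrary
unions. For each character $c$ define
\[
g_c(\epsilon)=1,\qquad
g_c(\alpha u)=\ind{\alpha\ne c}+|u|\quad(\alpha\in\Sigma,\ u\in\Sigma^*).
\]
Let $L_v$ now be the cost function obtained by evaluating the subexpression at $v$
with $g_c$ in place of each character $c$. Put $P_r(u)=|u|$, and define the other
contexts by~\eqref{eq:context}.

\begin{lemma}\label{lem:edit}
The edit distance from $Q$ to $L(R)$ is $(P_rL_r)(Q)$.
\end{lemma}

\begin{proof}
The edit distance between two strings is the least cost of an order-preserving
partial pairing of their positions, where each unpaired position and each pair of
unequal characters costs $1$~\cite{WF}. Fix a string $c_1\cdots c_\ell$. A
factorization $Q=u_0u_1\cdots u_\ell$ defines such a pairing: pair $c_j$ with the
first position of $u_j$ whenever $u_j\ne\epsilon$. Its cost is
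$|u_0|+\sum_{j=1}^{\ell}g_{c_j}(u_j)$. Every pairing arises in this way, by cutting
$Q$ just before each paired position. So the distance from $Q$ to
$c_1\cdots c_\ell$ is $(P_rg_{c_1}\cdots g_{c_\ell})(Q)$. By distributivity, $L_r$
is the union of the products $g_{c_1}\cdots g_{c_\ell}$ over all
$c_1\cdots c_\ell\in L(R)$.
\end{proof}

Let $f'$ be $f$ with its value at $\epsilon$ changed to $\infty$, and let $E_v$ be
$L_v$ with its values at nonempty strings changed to $\infty$. Put
\[
e_v=L_v(\epsilon),\qquad \In_v(i)=P_v(Q_i),\qquad \Out_v(i)=(P_vL_v')(Q_i).
\]
Then $e_v$ is $1$ at a leaf, $\min(e_x,e_y)$ at a union, $e_x+e_y$ at a catenation,
and $0$ at a star. The identities in the proof of Lemma~\ref{lem:rec} remain true.
For the star in~\eqref{eq:split}, this is because dropping trailing empty factors
never increases the cost. Hence Lemma~\ref{lem:rec} holds with $\min$ for $\vee$
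and $+$ for $\wedge$. The boundary values are $\Out_v(0)=\infty$ and $\In_r(i)=i$.
At a leaf $v$ labeled $c$, the factor charged to $g_c'$ has length one or more than
one, so~\eqref{eq:leaf} becomes
\begin{equation}\label{eq:wleaf}
\Out_v(i)=\min\bigl(\In_v(i-1)+\ind{Q[i]\ne c},\ \Out_v(i-1)+1\bigr).
\end{equation}
By Lemma~\ref{lem:edit} and $L_r=L_r'\cup E_r$, the distance we want is
$\min(\Out_r(n),\,n+e_r)$.

\subsection{Simulating and Tabulating the Recurrence}

We only take minima and sums of nonnegative values, so we may truncate every value,
including $\infty$, at $d+1$. A value then takes $b=\ceil{\log_2(d+2)}$ bits. Start
with $B[v]=d+1$ for all $v$ and run the rounds of Section~\ref{sec:scan}, with
$\min$ for $\vee$, $+$ for $\wedge$, and the leaf step of $\Down(\alpha)$ changed
to
\[
\text{pop }s;\qquad B[v]:=\min(s+1-\Eq_\alpha[v],\ B[v]+1).
\]
The proof of Lemma~\ref{lem:scan} applies with~\eqref{eq:wleaf} in place
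of~\eqref{eq:leaf}, once we add to its invariant that $B[u]=\Out_u(i)$ at every
leaf $u$. This holds initially, $\Down$ establishes it in each round, and $\Up$
does not write to leaves.

If $k<10b$, run the scans without tables, in $O(m)=O(mb/k)$ time per round.
Otherwise use blocks of length $t=\lfloor k/(10b)\rfloor=\Theta(k/b)$ and tabulate
as in Lemma~\ref{lem:table}. For each node of a block, the key holds $3$ bits for
its kind, one bit of $\Eq_\alpha$, the values $e_x$, $e_y$, and $B[v]$, and two
stack entries. It therefore has at most $(5b+4)t\le0.9k$ bits, and the tables take
$O(t2^{0.9k})=O(2^k)$ time and space. With Lemma~\ref{lem:chars}, a round takes
$O(m/t+1)=O(mb/k+1)$ time. Decreasing $k$ at the outset, as for
Theorem~\ref{thm:exact}, we obtain Theorem~2 of~\cite{BFC}:

\begin{theorem}
Let $R$ be a regular expression of length $m$, $Q$ a string of length $n$, and
$d\ge0$ an integer. For every $1\le k\le w$, we can decide whether the edit
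distance from $Q$ to $L(R)$ is at most $d$ in $O(mn\log(d+2)/k+n+m\log m)$ time and
$O(2^k+m)$ space.
\end{theorem}

\begin{thebibliography}{99}
\small

\bibitem{ADKF} V.~L. Arlazarov, E.~A. Dinic, M.~A. Kronrod, and I.~A. Faradzev.
On economical construction of the transitive closure of a directed graph.
\emph{Soviet Math. Dokl.}, 11, 1970.

\bibitem{AST} A.~Asperti, C.~Sacerdoti Coen, and E.~Tassi.
Regular expressions, \emph{au point}. arXiv:1010.2604, 2010.

\bibitem{BYG} R.~Baeza-Yates and G.~H. Gonnet.
A new approach to text searching. \emph{Commun. ACM}, 35(10), 1992.

\bibitem{Bille} P.~Bille.
New algorithms for regular expression matching. In \emph{Proc. ICALP}, 2006.
arXiv:cs/0606116.

\bibitem{BFC} P.~Bille and M.~Farach-Colton.
Fast and compact regular expression matching. \emph{Theoret. Comput. Sci.},
409(3), 2008. arXiv:cs/0509069.

\bibitem{BG} P.~Bille and I.~L. G{\o}rtz.
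Faster regular expression matching via two-dimensional tabulation.
arXiv:2611.04852, 2026.

\bibitem{BT} P.~Bille and M.~Thorup.
Faster regular expression matching. In \emph{Proc. ICALP}, 2009.

\bibitem{CP} C.-H. Chang and R.~Paige.
From regular expressions to DFA's using compressed NFA's.
\emph{Theoret. Comput. Sci.}, 178, 1997.

\bibitem{FHW} S.~Fischer, F.~Huch, and T.~Wilke.
A play on regular expressions: functional pearl. In \emph{Proc. ICFP}, 2010.

\bibitem{FKS} M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi.
Storing a sparse table with $O(1)$ worst case access time. \emph{J. ACM},
31(3), 1984.

\bibitem{Glushkov} V.~M. Glushkov.
The abstract theory of automata. \emph{Russian Math. Surveys}, 16(5), 1961.

\bibitem{HMP} T.~Hagerup, P.~B. Miltersen, and R.~Pagh.
Deterministic dictionaries. \emph{J. Algorithms}, 41(1), 2001.

\bibitem{HS} J.~Hartmanis and R.~E. Stearns.
On the computational complexity of algorithms. \emph{Trans. Amer. Math. Soc.},
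117, 1965.

\bibitem{HPV} J.~Hopcroft, W.~Paul, and L.~Valiant.
On time versus space and related problems. In \emph{Proc. FOCS}, 1975.

\bibitem{MY} R.~McNaughton and H.~Yamada.
Regular expressions and state graphs for automata.
\emph{IRE Trans. Electronic Computers}, 9(1), 1960.

\bibitem{Myers} E.~W. Myers.
A Four Russians algorithm for regular expression pattern matching.
\emph{J. ACM}, 39(2), 1992.

\bibitem{MM} E.~W. Myers and W.~Miller.
Approximate matching of regular expressions. \emph{Bull. Math. Biol.}, 51(1), 1989.

\bibitem{Nair} M.~Nair.
On Chebyshev-type inequalities for primes. \emph{Amer. Math. Monthly}, 89(2), 1982.

\bibitem{NT} T.~Nipkow and D.~Traytel.
Unified decision procedures for regular expression equivalence.
In \emph{Proc. ITP}, 2014.

\bibitem{Thompson} K.~Thompson.
Regular expression search algorithm. \emph{Commun. ACM}, 11(6), 1968.

\bibitem{WF} R.~A. Wagner and M.~J. Fischer.
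The string-to-string correction problem. \emph{J. ACM}, 21(1), 1974.

\bibitem{WMM} S.~Wu, U.~Manber, and E.~W. Myers.
A subquadratic algorithm for approximate regular expression matching.
\emph{J. Algorithms}, 19(3), 1995.

\end{thebibliography}

\end{document}
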